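# Quadratically many maps onto a fixed curve, and the unit equation over function fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a compact Riemann surface $Y$ of genus at least two such that, for every large $g$, some compact Riemann surface of genus $g$ has at least $cg^2$ nonconstant holomorphic maps to $Y$. In particular, de Franchis' finiteness theorem admits no bound that is linear in the genus. The maps are obtained by restricting one pencil on a four-dimensional ball quotient to many copies of a single Shimura curve.

Applied to Borcherds products, the same method gives groups of modular functions of rank at most $r$ in which $u+v=1$ has at least $cr^6$ nonconstant solutions.

## 1. Introduction

For compact Riemann surfaces $X$ and $Y$ of genus at least two, the number
$$m(X,Y):=\#\{\text{nonconstant holomorphic maps } X\to Y\}$$
is finite, by a theorem of de Franchis [dF]. We study how large it can be in terms of the genus $g$ of $X$.

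When $X=Y$, Hurwitz's bound $m(X,X)\le 84(g-1)$ has the right order of magnitude. In general, the classical upper bounds are of the shape $g^{O(g)}$ or worse; see Howard and Sommese [HS], Tanabe [Ta], and Naranjo and Pirola [NP]. Kani [Ka] showed that the number of possible targets $Y$ is not bounded by a polynomial in $g$. For a single target, the question of a polynomial bound goes back at least to Heier [He], and the most optimistic possibility is a linear bound as in Hurwitz's theorem. We know of no published example with superlinear growth. We show that every bound of the form $o(g^2)$ fails, even when $Y$ is fixed.

### 1.1. Method, main theorem and consequences

**Theorem 1.1 (Main theorem).** *There are a compact Riemann surface $Y$ of genus at least two and a constant $c>0$ with the following property. For every sufficiently large $g$, there is a compact Riemann surface $X$ of genus $g$ such that*
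$$m(X,Y)\ge cg^2 .$$

**Corollary 1.2.** *(a) For all large $g$, the constant curve $Y$ has at least $cg^2$ nonconstant points over some complex function field of genus $g$.*

*(b) For each $n\geq1$, there are canonically polarized $n$-folds $Z$ of arbitrarily large volume $K_Z^n$ with at least $c_n(K_Z^n)^2$ surjective morphisms to $Y^n$, where $c_n>0$.*

Part (a) restates the theorem. For (b), take $Z=X^n$, whose volume is $n!(2g-2)^n$.

The proof compares two growth rates. Passing to a principal congruence cover whose level has norm $N$ multiplies the genus of a Shimura curve by about $N^3$. Hecke correspondences map this cover to a fixed $n$-dimensional congruence ball quotient in about $N^{2(n-1)}$ ways. If the ball quotient maps onto $Y$, each of them gives a map to $Y$. We carry this out for $n=4$ and show that a positive proportion of the resulting maps are distinct.

Ball quotients fibred over curves were found in dimension two by Livné [Li] and Hirzebruch [Hi], and in dimension three by Deraux [De]. We need one in dimension four, defined by a congruence subgroup, and we give a complete construction. The Hermitian lattice used is the four-dimensional analogue of the one that Yamazaki and Yoshida [YY] attached to Hirzebruch's surface. The idea of obtaining one-forms on ball quotients from theta functions is due to Kazhdan [Kz] and Shimura [Sh].

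### 1.2. The unit equation

Replacing $Y$ by $\mathbb P^1-\{0,1,\infty\}$ leads to the unit equation. Let $K$ be a complex function field, and let $\mathbb C^\times\subset G\subset K^\times$ be a group such that $G/\mathbb C^\times$ has rank $r$. The number of nonconstant solutions of
$$u+v=1,\qquad u,v\in G,$$
is at most exponential in $r$; see Bombieri, Mueller and Zannier [BMZ] and Evertse and Zannier [EZ]. The largest families that we know from the literature have order $r^4$. They consist of cross-ratios of division values of the Weierstrass function [KL].

**Theorem 1.3.** *There is a constant $c>0$ with the following property. For every sufficiently large $r$, there are an integer $N$ and a group $\mathbb C^\times\subset G\subset\mathbb C(X_0(N))^\times$ such that $G/\mathbb C^\times$ has rank at most $r$ and $u+v=1$ has at least $cr^6$ nonconstant solutions in $G$.*

Both theorems are lower bounds. They do not decide whether a polynomial upper bound holds in either problem.

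Section 2 collects standard facts on ball quotients and theta functions. Section 3 constructs the pencil, and Section 4 proves Theorem 1.1. Section 5 proves Theorem 1.3 and can be read independently.

## 2. Preliminaries

### 2.1. Ball quotients

We use the following notation in Sections 2–4.

- $\zeta=e^{2\pi i/5}$, $E=\mathbb Q(\zeta)$, $\mathcal O=\mathbb Z[\zeta]$ and $F=\mathbb Q(\sqrt5)$.
- $\phi=(1+\sqrt5)/2$ and $\delta=1-\phi=-1/\phi$.
- $L_n$ is the free $\mathcal O$-module with basis $e_0,\dots,e_n$ and Hermitian form
$$\langle x,y\rangle=\delta x_0\bar y_0+x_1\bar y_1+\dots+x_n\bar y_n .$$
- $V_k$, for $k=1,2$, is the complex Hermitian space obtained from $L_n$ through the embedding $\zeta\mapsto\zeta^k$.

The space $V_1$ has signature $(n,1)$, and $V_2$ is positive definite. Let $B^n$ be the ball of negative lines in $V_1$, with coordinates $z_j=x_j/x_0$. The group $U(L_n)$ acts properly and cocompactly on $B^n$. Put
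$$\Gamma_n=\{\gamma\in U(L_n):\gamma\equiv1\bmod(1-\zeta)^2\}.$$
A root of unity congruent to $1$ modulo $(1-\zeta)^2$ equals $1$. Hence $\Gamma_n$ is torsion-free and acts freely, and $X_n=\Gamma_n\backslash B^n$ is a smooth projective variety.

Let $\ell\subset V_1$ be the tautological line bundle and $\lambda$ its numerical class on $X_n$. Since
$$\Omega^1_{B^n}=(V_1/\ell)^*\otimes\ell, \tag{2.1}$$
the canonical class is $(n+1)\lambda$, and $\lambda$ is ample. For $n\ge2$, the Hodge index theorem says that the form $(A,B)\mapsto A\cdot B\cdot\lambda^{n-2}$ on numerical divisor classes is nondegenerate with exactly one positive eigenvalue. The same holds on finite unramified covers of $X_n$.

### 2.2. Theta functions

We refer to [BL] for this subsection. Let $L$ be a unimodular symplectic lattice of rank $2d$ with a symplectic basis. A point $\tau$ of the Siegel upper half-space gives a principally polarized abelian variety with normalized coordinates $w\in\mathbb C^d$. Its cotangent space is a subspace $\mathbb E_\tau\subset\operatorname{Hom}(L,\mathbb C)$, in which the form with $a$-periods $c$ has $b$-periods $\tau c$.

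Half-integral characteristics correspond to quadratic forms on $L/2L$ that refine the symplectic form. Fix one, and let $\theta(\tau,w)$ be its theta function.

**(T1)** By the heat equation, as a Taylor series in the symmetric matrix $\sigma$,
$$\theta(\tau+\sigma,w)=\exp\Big(\frac1{4\pi i}\sum_{a,b}\sigma_{ab}\,\partial_{w_a}\partial_{w_b}\Big)\theta(\tau,w).$$

**(T2)** Suppose the characteristic is odd, and put $\alpha=d_w\theta(\tau,0)\in\mathbb E_\tau$. By the theta transformation formula, the section
$$\alpha^{\otimes8}\otimes(dw_1\wedge\dots\wedge dw_d)^{\otimes4}$$
of $\mathbb E^{\otimes8}\otimes(\det\mathbb E)^{\otimes4}$ is invariant under the stabilizer of the characteristic in $\mathrm{Sp}(L)$.

## 3. A pencil on a four-dimensional ball quotient

We find a divisor of nonnegative self-intersection and a holomorphic one-form that restricts to zero on it. Together they force a map to a curve.

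### 3.1. Mirrors

Let $\mathcal R_n$ be the orbit of $e_1$ under $U(L_n)$. It contains $e_1,\dots,e_n$, and it contains $\mathcal R_{n-1}$ if $n\geq2$. A *mirror* is a hyperplane $r^\perp\cap B^n$ with $r\in\mathcal R_n$. Let $D_n\subset X_n$ be the reduced image of all mirrors, and set
$$\rho_n=\frac{D_n\cdot\lambda^{n-1}}{\lambda^n}>0 .$$

**Lemma 3.1.** *We have $\rho_1\ge3$.*

*Proof.* The map $e_0\mapsto\phi e_0+e_1$, $e_1\mapsto\phi e_0+\phi e_1$ belongs to $U(L_1)$. Hence the points $[e_0]$ and $[\phi e_0+e_1]$ of $B^1$ are mirrors. In curvature $-1$, their distance $d$ satisfies
$$\cosh(d/2)=\phi=\frac{1}{2\sin(\pi/10)} .$$
So they are adjacent vertices of a tessellation by equilateral triangles, with ten triangles at each vertex.

Since $e^{\pi i/5}\in\mathcal O$, the group $U(L_1)$ contains the rotations through $\pi/5$ about both points. The group generated by these rotations preserves the tessellation and carries the two points to all its vertices. Thus every vertex is a mirror, and the tessellation descends to a finite unramified cover of $X_1$.

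If this cover has $t$ triangles, then it has $3t/2$ edges, $3t/10$ vertices and Euler characteristic $-t/5$. Therefore $\lambda$ has degree $t/10$ on it, while the preimage of $D_1$ has degree at least $3t/10$. ∎

**Proposition 3.2.** *We have $D_4^2\cdot\lambda^2\ge0$.*

*Proof.* Let $n\ge2$. Suppose that $r,s\in\mathcal R_n$ have distinct mirrors which meet. Then $r$ and $s$ span a positive definite plane in both $V_1$ and $V_2$. All conjugates of the algebraic integer $\langle r,s\rangle$ therefore have modulus less than $1$, so $\langle r,s\rangle=0$.

For $\gamma\in\Gamma_n$ we have $\langle\gamma r,r\rangle\equiv1\bmod(1-\zeta)^2$. Hence the mirrors of $r$ and $\gamma r$ are disjoint or equal. In the second case $\gamma r=ur$ for a root of unity $u\equiv1$, so $\gamma r=r$.

It follows that the image of $e_n^\perp$ is an embedded copy of $X_{n-1}$, with normal class $-\lambda$. The other components of $D_n$ cut out on it a divisor containing $D_{n-1}$. As $U(L_n)$ permutes the components of $D_n$ transitively, summing over them gives
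$$D_n^2\cdot\lambda^{n-2}\ \ge\ (\rho_{n-1}-1)\,D_n\cdot\lambda^{n-1}=(\rho_{n-1}-1)\rho_n\,\lambda^n. \tag{3.1}$$
By the Hodge index theorem, the left side is at most $\rho_n^2\lambda^n$. Hence $\rho_n\ge\rho_{n-1}-1$. Lemma 3.1 now gives $\rho_2\ge2$ and $\rho_3\ge1$, and (3.1) with $n=4$ proves the claim. ∎

### 3.2. A one-form

From now on $L=L_4$ and $V=L\otimes_{\mathcal O}E$. Let $R\in U(L)$ multiply $e_1$ by $\zeta$ and fix the other basis vectors.

**Proposition 3.3.** *There are a nonzero holomorphic one-form $\omega$ on $B^4$ and a character $\varepsilon$ of $U(L)$ of finite order such that $\gamma^*\omega=\varepsilon(\gamma)\omega$ for all $\gamma\in U(L)$. Moreover, $\varepsilon(R)=\zeta$, and $\varepsilon$ is trivial on a congruence subgroup of $SU(L)$.*

*Proof.* **Step 1: abelian varieties.** The imaginary number $\xi=(\zeta-\zeta^{-1})/5$ generates the inverse different of $E$. Hence
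$$\psi(x,y)=\operatorname{Tr}_{E/\mathbb Q}\big(\xi\langle x,y\rangle\big)$$
is a unimodular symplectic form on $L$. For $z\in B^4$, give $L\otimes\mathbb R=V_1\oplus V_2$ the complex structure which is $i$ on $\ell_z^\perp\oplus V_2$ and $-i$ on $\ell_z$. The number $\xi$ has positive imaginary part under both of our embeddings. We therefore obtain a principally polarized abelian variety $A_z$ of dimension $10$.

Its cotangent space is spanned by $V_2^*$ and the following real-linear forms on $V_1$:
$$f_j=x_j-z_jx_0\quad(1\le j\le4),\qquad f_0=\delta\bar x_0+\sum_{j=1}^4z_j\bar x_j .$$
These depend holomorphically on $z$, and they give a $U(L)$-equivariant decomposition
$$\mathbb E=(V_1/\ell)^*\oplus\ell\oplus V_2^*. \tag{3.2}$$

Choose a symplectic basis compatible with $L=\bigoplus\mathcal Oe_j$, and let $\tau(z)$ be the period matrix. We have $A_0=J_0\times\dots\times J_4$ with abelian surfaces $J_j$. On the tangent plane of $J_j$, multiplication by $\zeta$ has eigenvalues $\zeta,\zeta^2$ if $j\ge1$, and $\zeta^4,\zeta^2$ if $j=0$.

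Let $t_0,\dots,t_4\in\mathbb C^{10}$ be the vectors annihilated by $V_2^*$ and dual to $f_0,\dots,f_4$ at $z=0$. Thus $t_j$ is tangent to $J_j$, with eigenvalue $\zeta$ if $j\ge1$ and $\zeta^4$ if $j=0$.

**Step 2: the theta function at $z=0$.** Since $1-\zeta$ is invertible on $L/2L$, exactly one characteristic is fixed by $\zeta$. It is then fixed by all of $U(L)$. It is the sum of the unique $\zeta$-invariant characteristics of the $J_j$. Each of these is odd, because an element of order $5$ must fix one of the six odd characteristics in genus two. So their sum is odd. Let $\theta$ be its theta function.

A principally polarized product of two elliptic curves has no automorphism of order $5$. Hence the invariant theta divisor of $J_j$ is a smooth curve of genus two, with a Weierstrass point at the origin. Holomorphic differentials vanish there to orders $0$ and $2$. So if $a$ is the eigenvalue of $\zeta$ on the tangent line to the curve, the other eigenvalue is $a^3$. The theta function of $J_j$ vanishes to order $3$ along that tangent line, and to order $1$ along the other eigenline.

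For $j\ge1$ we must have $a=\zeta^2$, and for $j=0$ we must have $a=\zeta^4$. Therefore
$$\theta\Big(\tau(0),\sum_j u_jt_j\Big)=u_0^3u_1u_2u_3u_4\cdot(\text{a function nonzero at }u=0). \tag{3.3}$$

**Step 3: the gradient.** The periods of the forms in $V_2^*$ do not depend on $z$. Hence
$$\tau(z)-\tau(0)=\sum_{i,j=0}^4s_{ij}(z)\,t_it_j^{\mathsf T},$$
with $s_{ij}=s_{ji}$ and $s_{ij}(0)=0$. Let $\psi^*$ be the dual symplectic form on $\operatorname{Hom}(L,\mathbb C)$. Writing it in terms of $a$- and $b$-periods gives, at $z=0$,
$$\frac{\partial s_{ij}}{\partial z_k}=\pm\,\psi^*\Big(f_i,\frac{\partial f_j}{\partial z_k}\Big).$$
The form $\psi^*$ pairs $x_i$ nontrivially with $\bar x_i$ and with no other coordinate. Thus this derivative is nonzero exactly when $\{i,j\}=\{0,k\}$. The operator in the exponent of (T1) is consequently
$$\sum_{k=1}^4c_kz_k\,\partial_{u_0}\partial_{u_k}+O(|z|^2),\qquad c_k\ne0,$$
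and it involves only the derivatives $\partial_{u_0},\dots,\partial_{u_4}$.

Let $\alpha=d_w\theta(\tau(z),0)$. By (3.3), the powers of this operator below the third contribute nothing to $\alpha(t_j)$, and the third gives
$$\alpha(t_0)=O(|z|^4),\qquad \alpha(t_j)=C_j\prod_{\substack{1\le k\le4\\ k\ne j}}z_k+O(|z|^4)\quad(1\le j\le4),$$
with $C_j\ne0$. Write $\alpha=\sum_{j=0}^4\alpha_jf_j+\alpha'$ with $\alpha'\in V_2^*$. The matrix $(f_i(t_j))$ is the identity up to $O(|z|)$, so $\alpha_j=\alpha(t_j)+O(|z|^4)$.

**Step 4: the form.** By (3.2), we have $\det\mathbb E=\ell^{2}\otimes\det V_1^*\otimes\det V_2^*$. Trivialize the last two factors. Since $B^4$ is simply connected, there is a nowhere vanishing section $s$ of $\ell$ with $s^2=dw_1\wedge\dots\wedge dw_{10}$. Using (2.1), define
$$\omega=\Big(\sum_{j=1}^4\alpha_jf_j\Big)\otimes s=\sum_{j=1}^4C_j'\prod_{k\ne j}z_k\,dz_j+O(|z|^4),\qquad C_j'\ne0 .$$
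The determinants of elements of $U(L)$ on $V_1$ and $V_2$ are tenth roots of unity. So (T2) shows that $U(L)$ multiplies $\omega^{\otimes8}$, and hence $\omega$, by a character of finite order. The leading term shows that $\varepsilon(R)=\zeta$.

**Step 5: the congruence property.** We use [GR, Proposition 3.1.1]: the adelic metaplectic extension has a continuous splitting over the adelic unitary group of $V$, and on rational points this splitting agrees with Weil's splitting of the rational symplectic group.

In Weil's description, $\theta$ arises from the distribution $\varphi_\infty\mapsto\Theta(\varphi_\infty\otimes\varphi_f)$. Here $\Theta$ is the adelic theta distribution, and $\varphi_f$ is a Schwartz function on the finite adeles determined by the characteristic. The multiplier in the theta transformation formula is the character by which the real metaplectic lifts of integral matrices act on this distribution.

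The connected semisimple group $SU(V_1)\times SU(V_2)$ has no nontrivial characters. Hence its lift to the real metaplectic group is unique, and under this lift the square root of $\det\mathbb E$ is $\ell$ with its natural action. Up to inversion, $\varepsilon|_{SU(L)}$ is therefore the multiplier of the archimedean part of the adelic splitting.

Every rational element fixes $\Theta$. If it lies in a small enough open subgroup of the finite adelic group, its finite part fixes $\varphi_f$. Its archimedean part then fixes the distribution above, so $\varepsilon$ is trivial on it. ∎

### 3.3. The pencil

**Proposition 3.4.** *There are a compact Riemann surface $Y$ of genus at least two and a nonconstant holomorphic map $\Phi\colon B^4\to Y$ which is constant on every mirror and invariant under a congruence subgroup of $SU(L)$.*

*Proof.* Let $S=(\Gamma_4\cap\ker\varepsilon)\backslash B^4$, and let $D\subset S$ be the preimage of $D_4$. Divide $\operatorname{Alb}(S)$ by the abelian subvariety generated by differences of points lying on a common component of $D$. This gives a morphism $a\colon S\to A$ which is constant on each component of $D$ and whose image generates $A$.

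Each mirror is fixed pointwise by a conjugate of $R$, which multiplies $\omega$ by $\zeta$. So $\omega$ restricts to zero on every mirror, and is therefore pulled back from $A$. The element $R$ acts on $H^1(A,\mathbb Z)$ and has the eigenvalue $\zeta$. Hence $\dim A\ge2$.

Let $P$ be the pullback of an ample class of $A$. Then $P\cdot D\cdot\lambda^2=0$. If $a(S)$ had dimension at least two, we would have $P^2\cdot\lambda^2>0$. The Hodge index theorem would then give $D^2\cdot\lambda^2<0$, contrary to Proposition 3.2.

Thus $a(S)$ is a curve. Its normalization $Y$ has genus at least $\dim A\geq 2$, and $a$ induces $\Phi$. ∎

## 4. Proof of the main theorem

Let $\mathbf G=SU(V)$, an algebraic group over $F$. Fix a compact open subgroup $K=\prod K_v$ of its finite adelic points such that $\Gamma=\mathbf G(F)\cap K$ lies in $\Gamma_4$ and leaves $\Phi$ invariant. The group $\Gamma$ is cocompact in $SU(V_1)$ and acts freely on $B^4$. By weak and strong approximation [PR, Chapter 7], $\mathbf G(F)$ is dense in $SU(V_1)$, and also dense in the finite adelic points of $\mathbf G$.

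By a *plane* we mean a two-dimensional $E$-subspace $H\subset V$ whose span $H_{\mathbb C}\subset V_1$ has signature $(1,1)$. It determines a disc $B_H\subset B^4$. The group
$$\Delta_H=\{\gamma\in\Gamma:\gamma\text{ is the identity on }H^\perp\}$$
is a cocompact arithmetic lattice in $SU(H_{\mathbb C})$.

We first show that, locally, the position of a disc can be recovered from the restriction of $\Phi$ to it.

**Lemma 4.1.** *There are a plane $H$ and an open neighbourhood $\mathcal U$ of $1$ in $SU(V_1)$ with the following properties.*

1. *For $h\in\mathcal U$, the map $\Phi\circ h$ is nonconstant on $B_H$.*
2. *If $h,h'\in\mathcal U$ and $\Phi\circ h=\Phi\circ h'$ on $B_H$, then $h=h'$ as maps $B_H\to B^4$.*

*Proof.* The fibre of $\Phi$ through $0$ contains the mirrors $z_j=0$. Take a general complex line close to the line $z_1=z_2=z_3=z_4$, and let $H_{\mathbb C}$ be the corresponding subspace. Then:

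- for $j=1,2,3$, the line crosses the mirror $z_j=0$ transversally at a point $[P_j]\in B^4$ near which the fibre coincides, as a set, with that mirror;
- $H_{\mathbb C}$ together with $e_1,e_2,e_3$ spans $V_1$.

These conditions are open, so we may take $H_{\mathbb C}$ to come from a plane $H$. The first condition shows that $\Phi$ is nonconstant on $B_H$.

Regard $\Phi$ as a map on the cone of negative vectors, and put
$$\mathcal K=\{\beta\in\operatorname{Hom}(H_{\mathbb C},V_1):\ d\Phi_x(\beta x)=0\text{ for all negative }x\in H_{\mathbb C}\}.$$
This complex vector space contains the inclusion $\iota$. It is stable under conjugation by $\Delta_H$, hence under its Zariski closure $SL(H_{\mathbb C})$. The isotypic decomposition for this group is
$$\operatorname{Hom}(H_{\mathbb C},V_1)=\mathbb C\iota\oplus\mathfrak{sl}(H_{\mathbb C})\oplus\operatorname{Hom}(H_{\mathbb C},H_{\mathbb C}^\perp).$$
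So $\mathcal K$ is the sum of $\mathbb C\iota$, possibly $\mathfrak{sl}(H_{\mathbb C})$, and $\operatorname{Hom}(H_{\mathbb C},T)$ for some subspace $T\subset H_{\mathbb C}^\perp$.

Near $[P_j]$, a local coordinate on $Y$ pulls back to a unit times a positive power of $z_j$. Taking the logarithmic derivative in the direction $\beta x$, and then the residue along the disc at $[P_j]$, we get
$$\langle\beta P_j,e_j\rangle=0\qquad(\beta\in\mathcal K,\ j=1,2,3).$$
This excludes $\mathfrak{sl}(H_{\mathbb C})$, because $H_{\mathbb C}\not\subset e_j^\perp$. It also shows that $T$ is orthogonal to $e_1,e_2,e_3$, so $T=0$. Hence $\mathcal K=\mathbb C\iota$.

Finitely many vectors $x_1,\dots,x_k$ suffice in the definition of $\mathcal K$. The map
$$[\beta]\longmapsto\big(\Phi(\beta x_1),\dots,\Phi(\beta x_k)\big),$$
defined near $[\iota]$ in $\mathbb P\operatorname{Hom}(H_{\mathbb C},V_1)$, is then an immersion at $[\iota]$. It is therefore injective near $[\iota]$, and any small enough $\mathcal U$ works. ∎

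Since $\mathbf G(F)$ is dense in $SU(V_1)$, the open sets $\Gamma\,\mathcal Uk^{-1}$ with $k\in\mathbf G(F)$ cover $SU(V_1)$. By cocompactness, we can fix $k_1,\dots,k_m\in\mathbf G(F)$ such that
$$SU(V_1)=\bigcup_{j=1}^m\Gamma\,\mathcal Uk_j^{-1}. \tag{4.1}$$
Put $H_j=k_jH$.

Let $p\equiv1\pmod5$ be a large prime. Choose an embedding $E\to\mathbb Q_p$, let $\mathfrak p$ be the induced place of $F$, and put $M=L\otimes_{\mathcal O}\mathbb Z_p$. Then $\mathbf G(F_{\mathfrak p})=SL_5(\mathbb Q_p)$. We write $H_j$ and $H_j^\perp$ also for their $\mathbb Q_p$-spans. For large $p$ we have $K_{\mathfrak p}=SL(M)$ and
$$M=(M\cap H_j)\oplus(M\cap H_j^\perp)\qquad(1\le j\le m). \tag{4.2}$$

**Lemma 4.2.** *For large $p$, the $SL_5(\mathbb Q_p)$-orbit of $M$ contains a set $\mathcal M$ of at least $p^{30}/2$ lattices $M'$ such that $p^2M\subset M'\subset p^{-3}M$ and, for all $j$,*
$$M'\cap H_j=p^2(M\cap H_j),\qquad M'\cap H_j^\perp=p^2(M\cap H_j^\perp). \tag{4.3}$$

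*Proof.* There are at least $p^6$ two-dimensional subspaces of $M/pM$, and only $O(p^5)$ of them meet a given subspace of dimension at most three nontrivially. So at least $p^6/2$ of them have zero intersection with the reductions of all the $M\cap H_j$ and $M\cap H_j^\perp$. Each lifts in $p^{24}$ ways to a free direct summand $W$ of $M/p^5M$.

Let $M'$ be $p^{-3}$ times the preimage of $W$ in $M$. Its elementary divisors relative to $M$ are $p^{-3},p^{-3},p^2,p^2,p^2$, so it lies in the required orbit. The summand $W$ has zero intersection with the images of $M\cap H_j$ and $M\cap H_j^\perp$ in $M/p^5M$, and this gives (4.3). ∎

*Proof of Theorem 1.1.* By strong approximation, for each $M'\in\mathcal M$ there is $h_{M'}\in\mathbf G(F)$ with
$$h_{M'}M'=M,\qquad h_{M'}\in K_v\ \text{ for all finite }v\ne\mathfrak p .$$
Left multiplication by $\Gamma$ preserves these properties. By (4.1) and the pigeonhole principle, we may thus assume that $h_{M'}k_j\in\mathcal U$ for one fixed $j$ and all $M'$ in a subset $\mathcal M_0$ of size at least $p^{30}/(2m)$.

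Let $\Delta\subset\Delta_{H_j}$ be the subgroup acting trivially on $M/p^5M$. By (4.2), its index is at most $|SL_2(\mathbb Z/p^5)|<p^{15}$. So the curve $C=\Delta\backslash B_{H_j}$ has genus at most $c_1p^{15}$, with $c_1$ independent of $p$.

The group $\Delta$ preserves every $M'\in\mathcal M$, and therefore $h_{M'}\Delta h_{M'}^{-1}\subset\Gamma$. Hence $\Phi\circ h_{M'}$ descends to a holomorphic map $C\to Y$. For $M'\in\mathcal M_0$ it is nonconstant, by Lemma 4.1(1).

Suppose that $M',M''\in\mathcal M_0$ give the same map, and put $u=h_{M''}^{-1}h_{M'}$. By Lemma 4.1(2), $u$ fixes $B_{H_j}$ pointwise. In particular it preserves $H_j$ and $H_j^\perp$. Since $uM'=M''$, equations (4.3) and (4.2) show that $uM=M$. Thus $u\in K_v$ for every finite $v$, that is, $u\in\Gamma$. As $\Gamma$ acts freely, $u=1$ and $M'=M''$. We conclude that
$$m(C,Y)\ge\frac{p^{30}}{2m}.$$

Finally, let $g$ be large. By the prime number theorem in arithmetic progressions, there is a prime $p\equiv1\pmod5$ with $2c_1p^{15}\le g\le2^{16}c_1p^{15}$. The curve $C$ has genus at most $g/2$, so it has a ramified double cover $X$ of genus exactly $g$. Then $m(X,Y)\ge m(C,Y)\ge cg^2$. ∎

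## 5. Application to the unit equation

In this section the pencil is a three-term relation between Borcherds products. Relations of this kind in small dimension occur, for example, in the work of Allcock and Freitag [AF].

### 5.1. A three-term relation

Let $U$ be the hyperbolic plane, and put
$$\Lambda=U\oplus E_8(-1)\oplus D_4(-1),\qquad \Pi=\Lambda\oplus U .$$
These even lattices have signatures $(1,13)$ and $(2,14)$. Their common discriminant group is $\{0,a_1,a_2,a_3\}$. Vectors in a class $a_j$ have odd norm, and $(a_j,a_k)\equiv\frac12\pmod 1$ for $j\ne k$.

Let $\mathcal C\subset\Lambda\otimes\mathbb R$ be one half of the cone of positive vectors, and let $e,f$ be the standard basis of the last summand $U$. The tube $\mathcal D=\Lambda\otimes\mathbb R+i\mathcal C$ is the symmetric domain of $\Pi$, through $Z\mapsto[Z+f-\frac12Z^2e]$.

Let $\mathcal G$ be the group of isometries of $\Pi$ of determinant one which preserve $\mathcal D$ and act trivially on the discriminant group. We use three facts about it.

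- Every $\mathcal G$-invariant holomorphic function on $\mathcal D$ is constant [BB].
- $\mathcal G$ is perfect, because $\Pi$ contains $U\oplus U\oplus E_8(-1)$ [GHS, Theorem 1.7].
- $\mathcal G$ is transitive on the vectors of norm $-1$ in each class $a_j+\Pi$, by Eichler's criterion [GHS, Proposition 3.3].

Let $\mathcal H_j\subset\mathcal D$ be the reduced divisor formed by the hyperplanes orthogonal to these vectors. The three divisors have no common components.

Write $\eta(\tau)^{-12}=\sum c(m)q^m$ with $q=e^{2\pi i\tau}$. The coefficients are positive for $m\in-\frac12+\mathbb Z_{\ge0}$ and zero otherwise. For $j\ne k$, let $\chi_{jk}$ be the function on the discriminant group which is $1$ at $a_j$, is $-1$ at $a_k$, and is $0$ elsewhere. Both standard generators of $SL_2(\mathbb Z)$ act on $\chi_{jk}$ by $-1$ in the Weil representation. Hence $\eta^{-12}\chi_{jk}$ is a modular form of weight $-6$ for that representation.

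Borcherds' theorem [Bo, Theorem 13.3] attaches to this form a meromorphic function $\Psi_{jk}$ on $\mathcal D$ with divisor $\mathcal H_j-\mathcal H_k$. It transforms under $\mathcal G$ by a character, so it is invariant. Fix a connected component $\mathcal W$ of the complement in $\mathcal C$ of the hyperplanes orthogonal to the vectors of norm $-1$ in $\Lambda^*$. For $\operatorname{Im}Z\in\mathcal W$ of large norm, the same theorem gives
$$\Psi_{jk}(Z)=C\,e^{2\pi i(\varrho,Z)}\prod_{\substack{v\in\Lambda^*\\(v,\mathcal W)>0}}\big(1-e^{2\pi i(v,Z)}\big)^{\chi_{jk}(v)\,c(v^2/2)}, \tag{5.1}$$
with a constant $C\ne0$ and a vector $\varrho$ depending on $j,k$.

**Proposition 5.1.** *After multiplication by suitable constants, $\Psi_{13}+\Psi_{23}=1$.*

*Proof.* Let $w\in a_3+\Pi$ have norm $-1$. The reflection $s(x)=x+2(x,w)w$ preserves $\Pi$ and $\mathcal D$, and it interchanges $a_1$ and $a_2$. So the invariant function $\Psi_{12}\cdot(\Psi_{12}\circ s)$ has trivial divisor, and is a nonzero constant.

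Since $s$ fixes $w^\perp$ pointwise, $\Psi_{12}$ is a constant $\kappa\ne0$ on $w^\perp$. By transitivity it equals $\kappa$ on all of $\mathcal H_3$. Hence $(\Psi_{12}-\kappa)\Psi_{23}$ is holomorphic, and so is a nonzero constant. Finally, $\Psi_{12}\Psi_{23}$ is a constant multiple of $\Psi_{13}$, since they have the same divisor. ∎

### 5.2. Restriction to modular curves

For $\mu\in\Lambda\cap\mathcal W$ with $\mu^2=2N$, put
$$u_\mu(\tau)=\Psi_{13}(\tau\mu),\qquad 1-u_\mu(\tau)=\Psi_{23}(\tau\mu).$$
By (5.1), for $j=1,2$ we have
$$\Psi_{j3}(\tau\mu)=C\,q^{(\varrho,\mu)}\prod_{n\ge1}(1-q^n)^{b_{j,\mu}(n)},\qquad b_{j,\mu}(n)=\sum_{\substack{v\in\Lambda^*\\(v,\mu)=n}}\chi_{j3}(v)\,c(v^2/2). \tag{5.2}$$

**Lemma 5.2.** *The function $u_\mu$ belongs to $\mathbb C(X_0(N))$.*

*Proof.* The point $\tau\mu$ is represented by $x(\tau)=\tau\mu+f-N\tau^2e$. For $\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\Gamma_0(N)$, the rule $x(\tau)\mapsto(c\tau+d)^2x(\gamma\tau)$ defines the isometry
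$$\mu\mapsto(ad+bc)\mu+2cd\,f-2Nab\,e,\qquad f\mapsto bd\,\mu+d^2f-Nb^2e,\qquad e\mapsto-\tfrac{ac}N\mu-\tfrac{c^2}Nf+a^2e$$
of $\mathbb Z\mu\oplus U$. It acts trivially on the discriminant group of this lattice. Extended by the identity on the orthogonal complement, it therefore lies in $\mathcal G$.

So $u_\mu$ is $\Gamma_0(N)$-invariant. It is meromorphic at the cusps, because $\Psi_{13}$ is a rational function on $\mathcal G\backslash\mathcal D$ and the map from $Y_0(N)$ to this variety is algebraic [BB, Bor]. ∎

Let $G_N$ be the group generated by $\mathbb C^\times$ and all $u_\mu$ and $1-u_\mu$ with $\mu\in\Lambda\cap\mathcal W$ and $\mu^2=2N$.

**Lemma 5.3.** *The rank of $G_N/\mathbb C^\times$ is at most $N+2$.*

*Proof.* Fix $\mu$ and $j$, and for $n\in\mathbb Z$ put
$$h_n(\tau)=\eta(\tau)^{-12}\sum_{\substack{v\in\Lambda^*\\(v,\mu)=n}}\chi_{j3}(v)\,q^{\,n^2/4N-v^2/2}.$$
The exponents in the sum are nonnegative, because $\mu^\perp$ is negative definite. The series $h_n$ depends only on $\pm n$ modulo $2N$. Its exponents are at least $-\frac12$ and are congruent to $n^2/4N$ modulo $1$. For $n\geq1$, its coefficient of $q^{n^2/4N}$ is $b_{j,\mu}(n)$.

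The vector $(h_n)_{n\bmod 2N}$ is the theta contraction of $\eta^{-12}\chi_{j3}$ along the rank $13$ lattice $\Lambda\cap\mu^\perp$; see [Ma]. It is therefore a weakly holomorphic modular form of weight $-6+\frac{13}2=\frac12$ for the Weil representation of the rank one lattice $\langle2N\rangle$. This unitary representation depends only on $N$.

Let $\mathcal F_N$ be the space of all such forms with $h_n=h_{-n}$ and exponents at least $-\frac12$. For each $n=0,\dots,N$, exactly one possible exponent of $h_n$ lies in $[-\frac12,\frac12)$. Suppose that these $N+1$ coefficients vanish. Then $\sum_n|h_n/\eta|^2$ is an $SL_2(\mathbb Z)$-invariant subharmonic function tending to $0$ at the cusp, so it is zero. Hence $\dim\mathcal F_N\le N+1$.

All the sequences $b_{j,\mu}$ with $\mu^2=2N$ thus lie in one space of dimension at most $N+1$. An element of $G_N/\mathbb C^\times$ is determined by its order at $q=0$ and its sequence of product exponents, and both depend additively on the element. ∎

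### 5.3. Counting the solutions

*Proof of Theorem 1.3.* Let $\Sigma$ be the set of vectors $v$ that occur with nonzero exponent in the product (5.1) for $\Psi_{13}$. It contains all vectors of class $a_1$ in $\mathcal C$, so it spans $\Lambda\otimes\mathbb R$. Every $v\in\Sigma$ has $v^2\ge-1$. Hence, for any $T$, only finitely many $v\in\Sigma$ satisfy $(v,\mu)\le T$ for some $\mu$ in a given compact subset of $\mathcal W$.

Choose $\mu_0\in\mathcal W$ such that the numbers $(v,\mu_0)$, for $v\in\Sigma$, are distinct. List $\Sigma$ as $v_1,v_2,\dots$ in increasing order of these numbers, and choose $k$ such that $v_1,\dots,v_k$ span $\Lambda\otimes\mathbb R$. By the finiteness just noted, there is an open cone $\mathcal W_0\subset\mathcal W$ around $\mu_0$ on which
$$(v_1,\mu)<\dots<(v_k,\mu)<(v_i,\mu)\qquad\text{for all }i>k .$$
For $\mu\in\Lambda\cap\mathcal W_0$, formula (5.2) shows that the first $k$ integers $n$ with $b_{1,\mu}(n)\ne0$ are $(v_1,\mu),\dots,(v_k,\mu)$. So $u_\mu$ is nonconstant and determines $\mu$.

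The region $\{\mu\in\mathcal W_0:\mu^2\le2t\}$ is the dilate by $\sqrt t$ of a fixed subset of $\mathbb R^{14}$ with nonempty interior. For large integers $t$, it contains at least $c_2t^7$ points of $\Lambda$, with $c_2>0$. Hence there is an $N\le t$ for which at least $c_2t^6$ of these points have norm $2N$. They give distinct nonconstant solutions $(u_\mu,1-u_\mu)$ in $G_N$. Taking $t=r-2$ and applying Lemmas 5.2 and 5.3 completes the proof. ∎
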